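# A Massive Chiral Lagrangian Without Higgs Field and With One Relevant Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A four-dimensional Lagrangian of spinors and gauge fields, with no scalar field, is constructed for every anomaly-free set of chiral fermions of a global SU(2) symmetry or of the Standard Model group. It has a single relevant coupling $m$. Assuming the standard behaviour of large-$N$ QCD, the fermions are massless for $m<0$ and all particles are massive for $m>0$. The symmetry is unbroken on both sides, and the transition is direct and continuous.

The notation is as follows.

All fermions are left-handed Weyl fields. The global symmetry $G$ is either $SU(2)$, or a product of groups $U(n)$ and $SU(n)$ with at least one factor $U(n)$. Any product of groups $SU(n)$ takes the second form if a $U(1)$ acting trivially on the given fermions is adjoined. A representation and its character are denoted by the same letter.

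A representation is *real* if it admits an invariant mass matrix of full rank. I write $X\equiv Y$ if $X-Y$ is an integer combination of real representations, so that $-X\equiv\bar X$. Each class contains exactly one representation with no invariant mass term, its *chiral part*. By Schur's lemma, a generic invariant mass matrix leaves exactly the chiral part massless.

A representation is *anomaly-free* if two conditions hold. Its character, expanded at the identity, has no linear or cubic term. Its Dynkin index under each $SU(2)$ factor is even, the doublet having index 1.

$M$ is the cutoff, and $L=\ln(M/|m|)$. The sign $\sim$ means equality up to constants and powers of $L$.

A Standard Model generation contains the following fields of $SU(3)\times SU(2)\times U(1)$:

the left leptons $(\nu_L,e_L)$, in $(1,2)_{-3}$,

the conjugate of the right electron $e_R$, in $(1,1)_6$,

the quarks, in $(3,2)_1+(\bar3,1)_{-4}+(\bar3,1)_2$.

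Quznetsov (*The Simplest Massive Lagrangian Without Higgs Mechanism*, 1998) proposed a classical $SU(2)$-invariant mass term made of the leptons alone, with one parameter and no scalar. In the quantum theory a single doublet cannot be gapped symmetrically, because of its global anomaly (Witten, Phys. Lett. B 117 (1982) 324). I therefore consider an arbitrary anomaly-free representation $R$ with no invariant mass term, such as the full generation.

The closest earlier results are these.

- Razamat and Tong (arXiv:2009.05037) gapped one generation, and several other spectra, by supersymmetric confinement with many scalar fields. They left open whether the passage from the massless fermions can avoid a first-order transition.
- Tong (arXiv:2104.03997) described such phases by locking an auxiliary gauge group to $G$, an idea he credits to Seiberg and which I use. His locking is done by elementary scalars, and his paths pass through a strongly coupled point.
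- You, He, Xu and Vishwanath (arXiv:1705.09313) asked whether, in four dimensions, the passage can be a single continuous transition. There is numerical evidence in a lattice model (Butt, Catterall and Hasenfratz, arXiv:2409.02062) and an $\epsilon$-expansion candidate in lower dimension (Martin and Grover, arXiv:2507.23032). I know of no analytic example in four dimensions.

Such an example is given below for every $R$. From Bi and Senthil (arXiv:1808.07465) I take the idea of using an infrared-free gauge theory, tuned by the sign of a fermion mass, as a critical point. Vacuum alignment goes back to Dashen (Phys. Rev. D 3 (1971) 1879); for alignment by four-fermion operators under a determinant constraint see hep-ph/0001056. The new step is to let the sign of the mass change the locking, and with it the chiral spectrum.

The derivation is one of effective field theory, and it rests on two standard assumptions.

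**A.** For large $N$ and a fixed number of massless flavours, $SU(N)$ QCD with angle $\theta$ confines at a scale $\Lambda$. Its vacua are $\langle q\tilde q\rangle=v\Sigma$, where $v\sim\Lambda^3$, $\Sigma$ is unitary and $\det\Sigma=e^{i\theta}$. Only the Goldstone bosons are massless. Products of colour singlets factorize up to $1/N$ corrections. (See Coleman and Witten, Phys. Rev. Lett. 45 (1980) 100, and Witten, Ann. Phys. 128 (1980) 363.)

**B.** Weak gauge couplings and operators suppressed by $M$ can be treated as perturbations, with the usual power counting and renormalization-group logarithms.

A large $N\ge12$ is fixed first, and then $|m|$ is taken small. The Lagrangian is required to respect $G$ and CP, which conjugates all fields and group elements. Thus $m$ is real, and I set the bare vacuum angles to zero.

The first part of the construction is the same for all $R$. Identify $\mathbb R^4$ with the quaternions, on which $SO(4)$ acts by $z\mapsto u_Lzu_R^{-1}$. For integer $\ell$, let $E_\ell=(2\ell+1,1)$ be the representation of spin $\ell$ of $u_L$.

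Define $\pi:G\to SU(2)$ as follows. If $G=SU(2)$, it is the identity. Otherwise $\pi=\mathrm{diag}(y,y^{-1})$, where $y$ is the determinant of one factor $U(n)$. Let $B_0$ be the representation of $G$ on $\mathbb R^4$ by left multiplication with $\pi(g)$. Its complexification is $\pi+\pi$. On $B_0$, CP includes left multiplication by the quaternion $j$, since $\bar\pi=j\pi j^{-1}$.

Let $d$ be the least odd integer with $d^2\ge6N$. Take the gauge group $SU(N)\times SO(4)$ and the fields

$$
\begin{array}{c|ccc}
 & SU(N) & SO(4) & G\\ \hline
q & \mathbf N & (2,2) & 1\\
\tilde q & \bar{\mathbf N} & 1 & B_0\\
\Psi & \mathbf N & (d,d) & 1\\
\tilde\Psi & \bar{\mathbf N} & (d,d) & 1
\end{array}
$$

Let $\phi_{ia}=q_i\tilde q_a$ be the colour-singlet $4\times4$ matrix of bilinears, and let

$$
\mathcal L_0=-m\,\Psi\tilde\Psi+\frac{c}{M^2}\,\mathrm{tr}\,\phi^T\phi+\text{h.c.},\qquad c>0. \tag{1}
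$$

Here $m$ is measured from its critical value. The fields added later are singlets of this $SU(N)$.

Above the scale $|m|$, $SU(N)$ has $d^2+4>11N/2$ flavours and is infrared free. Each $SU(2)$ in $SO(4)$ has $2N>22$ Weyl doublets from $q$ alone, so it stays weak as long as $q$ is present.

Below $|m|$, four flavours remain and $SU(N)$ confines at a scale $\Lambda_0$. One-loop running gives

$$
\tfrac13(11N-8)\ln\frac{|m|}{\Lambda_0}=\tfrac13(2d^2+8-11N)\,L+O(\ln L).
$$

Hence

$$
\Lambda_0\sim M\left(\frac{|m|}{M}\right)^{\kappa},\qquad \kappa=\frac{2d^2}{11N-8}>1. \tag{2}
$$

Integrating out $\Psi$ gives $\theta=d^2\arg m$. Since $d$ is odd, assumption A yields

$$
\langle\phi\rangle=v_0\Sigma_0,\qquad \det\Sigma_0=\operatorname{sign}m. \tag{3}
$$

The gauge interactions give $\Sigma_0$ no potential. Indeed, they are invariant under the non-anomalous $SU(4)$ that rotates $\tilde q$, and this group is transitive on the vacua (3). No operator of dimension five contains $\tilde q$, because neither $(2,2)$ nor $(d,d)$ occurs in the adjoint of $SO(4)$. The leading potential therefore comes from one insertion of a dimension-six operator, and it must be $SO(4)$-invariant. The possibilities are:

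- An operator with an odd number of fields $\tilde q,\tilde q^\dagger$ contributes nothing, because $-1\in SO(4)$ reverses $\Sigma_0$.
- An operator with one pair $\tilde q^\dagger\tilde q$ contributes a constant, because $(2,2)$ is irreducible.
- An operator $\tilde q\tilde q qq$ gives the structure in (1). If $qq$ is replaced by heavy fields, the operator violates $\Psi$ number and has no first-order effect.
- An operator $\tilde q^\dagger\tilde q^\dagger\tilde q\tilde q$ affects $\Sigma_0$ only through a weak gauge loop, which costs $g^2\propto1/L$. It also lacks the logarithmic enhancement of a product of two scalar densities, whose one-loop anomalous dimension is larger by a factor of order $N$ (Buras, Misiak and Urban, hep-ph/0005183). It is negligible as $m\to0$.

By factorization, the leading potential of (1) is

$$
V_0=-\lambda_0\,\mathrm{Re}\,\mathrm{tr}\,\Sigma_0^T\Sigma_0,\qquad 0<\lambda_0\sim\Lambda_0^6/M^2 . \tag{4}
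$$

The matrix $\Sigma_0^T\Sigma_0$ is unitary, so the minima are given by $\Sigma_0^T\Sigma_0=1$, that is, by $\Sigma_0\in O(4)$. The constraint (3) selects one of the two components of $O(4)$. Each component is a single gauge orbit, on which $SO(4)$ acts freely.

Near the minimum put $\Sigma_0=e^{iX}O$, with $X$ real, symmetric and traceless. Then $V_0=-\lambda_0\,\mathrm{tr}\cos2X$. So the minimum is non-degenerate. Nine pions acquire masses $\sim\Lambda_0^2/M$, the other six are absorbed by the gauge bosons, and no gauge symmetry remains.

This conclusion is stable. Suppose an invariant function on a compact manifold has a unique, non-degenerate minimum. Then so does every small invariant perturbation of it. The perturbed minimum is fixed by $G$ and CP because it is unique, and the representations of $G$ there do not change, by continuity. Applied to the vacua modulo gauge transformations, this covers all subleading terms and all small changes of the couplings.

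The condensate transforms as $\Sigma_0\mapsto h\Sigma_0B_0(g)^{-1}$. The action of $g$ is thus compensated by the gauge transformation

$$
h=\Sigma_0B_0(g)\Sigma_0^{-1},
$$

and $G$ is unbroken for both signs of $m$. For $m>0$ take $\Sigma_0=1$; then $h$ is a left multiplication. For $m<0$ take $\Sigma_0$ to be quaternion conjugation, which has determinant $-1$; then $h$ is a right multiplication. Therefore a field in $E_\ell$ transforms under the unbroken $G$ as

$$
E_\ell\ \longrightarrow\
\begin{cases}
\mathrm{Sym}^{2\ell}\pi, & m>0,\\
2\ell+1\ \text{singlets}, & m<0.
\end{cases} \tag{5}
$$

The condensate can supply every mass that the unbroken $G$ allows. Any representation of the weak gauge group lies in a sum of tensor powers of the defining representation and its conjugate. Contracting each index with a bilinear $\phi$ or $\phi^\dagger$ removes the weak gauge charge of a fermion. In the vacuum this dressing is an injective $G$-map. So every $G$-invariant mass matrix is the vacuum value of an invariant multi-fermion operator.

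Let $\mathcal L_Y$ be a finite sum of such operators, with enough terms for both signs of $m$. Maximal rank means that a certain minor does not vanish. This minor has an expansion in powers of $|m|$ and $L$, and its leading coefficient is a non-zero polynomial in the couplings. CP only requires the couplings to be real. Hence, for generic couplings and all small $m\ne0$, exactly the chiral part of the spectrum stays massless. The effect of $\mathcal L_Y$ on the potential is of higher order in $1/M$ than (4).

This is already enough for $G=SU(2)$. Let $t$ be the doublet, so that $R$ is an integer polynomial in $t$, and its Dynkin index is $R'(2)$. Division gives

$$
R=(4-t^2)W+\alpha+\beta t,\qquad R'(2)=\beta-4W(2).
$$

The index is even, so $\beta$ is even and $\alpha+\beta t\equiv0$. With the triplet $V=t^2-1$ this reads

$$
R\equiv(3-V)\,W. \tag{6}
$$

Since $3-V$ is a difference of real representations, $W$ may be replaced by its chiral part. Add colourless fermions $\chi$ in $E_1\otimes W$, and gauge-neutral fermions $\psi$ in the chiral part of $V\otimes W$. By (5), their class under the unbroken $G$ is

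$$
\chi+\psi\ \equiv\
\begin{cases}
VW+VW\equiv0, & m>0,\\
3W+VW\equiv R, & m<0.
\end{cases} \tag{7}
$$

All of them are massive for $m>0$, and exactly $R$ is massless for $m<0$. The fermions form a real representation of the gauge group, so there is no gauge anomaly. The simple group $G$ is not broken by instantons.

The smallest example is one Weyl fermion of isospin $3/2$. Here $W=\mathbf2$ and $\psi=\mathbf4+\mathbf2$. For $m>0$, $\chi$ becomes $\mathbf4+\mathbf2$ and pairs with $\psi$. For $m<0$, $\chi$ becomes three doublets. These and the doublet of $\psi$ become massive, and the $\mathbf4$ remains.

Now let $G=\prod_iG_i$, where $G_i$ is $U(n_i)$ or $SU(n_i)$, with defining representation $F_i$. Put $\hat G=\prod_iU(n_i)$. I first show that

$$
R\equiv\hat R(F_1,F_2,\dots), \tag{8}
$$

where $\hat R$ is a virtual representation of $\hat G$ whose character vanishes to fourth order at the identity. The argument uses Grothendieck's $\gamma$-classes.

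Let $e^{t_{ia}}$ be the eigenvalues of $F_i$. Let $c_{ip}$ and $\sigma_{ip}$ be the $p$-th elementary symmetric functions of the numbers $e^{t_{ia}}-1$ and $t_{ia}$ respectively. Give $c_{ip}$ weight $p$; its expansion begins with $\sigma_{ip}$.

The representation ring is generated by the $c_{ip}$ and the inverses of $\det F_i=1+\sum_pc_{ip}$. For a factor $SU(n_i)$, the relation $\det F_i=1$ eliminates $c_{i1}$. The $\sigma_{ip}$ corresponding to the remaining generators are algebraically independent.

Work modulo the ideal generated by monomials of weight at least four. There the inverse determinants are polynomials, so $R$ is an integer polynomial of weight at most three. It has no term of weight one, since its character has no linear term. Thus

$$
R=R_0+\sum_{i\le j}u_{ij}\,c_{i1}c_{j1}+\sum_iw_i\,c_{i2}+R_3,
$$

with $R_0$ constant and $R_3$ of weight three.

Consider the cubic part of the character as a polynomial in the $\sigma_{ip}$. The terms $R_3$ and $c_{i1}^2$ contribute integer coefficients. For $i\ne j$, the term $c_{i1}c_{j1}$ contributes $\frac12\sigma_{i1}\sigma_{j1}(\sigma_{i1}+\sigma_{j1})$ modulo integer coefficients. The term $c_{i2}$ contributes $\frac12(\sigma_{i1}\sigma_{i2}-3\sigma_{i3})$.

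The cubic part vanishes. So $u_{ij}$ is even for $i\ne j$, and $w_i$ is even unless $G_i=SU(2)$. In that last case $-w_i$ is the Dynkin index, which is even by hypothesis.

For a monomial $Z$ of weight two, $Z+\bar Z$ is real and has twice the quadratic part of $Z$. The real element $\det F_i+\det F_i^{-1}-2$ has quadratic part $\sigma_{i1}^2$. Neither has a linear or cubic part. Subtracting such elements and $R_0$ removes all terms of weight at most two. The cubic part is then $R_3(\sigma)$, so $R_3=0$. What remains lies in the ideal, and it lifts to the corresponding ideal for $\hat G$. This proves (8).

The next step uses (5) to decide whether a gauged copy of $U(n_i)$ is locked to $F_i$. One sector is added for each factor, and I suppress the index $i$. Put

$$
x=y^2,\qquad k=5n+1,\qquad r=6N,
$$

$$
B=Fx+\det(Fx)^{-1},\qquad T=x^2+x+5+x^{-1}+x^{-2}.
$$

The new gauge group is $SU(N)'\times H$, where $H=S\big(U(n)\times U(k-n)\big)$. Let $A$ be the $k$-dimensional defining representation of $H$, let $a\subset A$ be its $n$-dimensional block, and let $\Pi$ be the projector on $a$. The new fields are

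$$
\begin{array}{c|cccc}
 & SU(N)' & H & SO(4) & G\\ \hline
Q & \mathbf N & A & 1 & 1\\
\eta & \mathbf N & 1 & nE_2+r\,(2,2) & 1\\
\tilde Q & \bar{\mathbf N} & 1 & 1 & \overline{B+nT+rB_0}
\end{array}
$$

There are $10n+1+4r$ fundamentals of $SU(N)'$ and equally many antifundamentals, so this group is infrared free. I take $N>11k$, so that $Q$ alone makes $H$ infrared free.

Below $\Lambda_0$, the terms of $\mathcal L_Y$ pair all of $\eta$ with part of $\tilde Q$. The fields $r\,(2,2)$ pair with $rB_0$. By (5), $E_2$ becomes $x^2+x+1+x^{-1}+x^{-2}$ for $m>0$ and five singlets for $m<0$. Both are contained in $T$. The $k$ antiquarks that stay light are therefore conjugate to

$$
\begin{aligned}
B_+&=B+4n\cdot1, && m>0,\\
B_-&=B+n\,(x^2+x+x^{-1}+x^{-2}), && m<0.
\end{aligned} \tag{9}
$$

The $4r$ vector flavours have masses $\sim\Lambda_0^3/M^2$. The other heavy flavours can be dressed with four bilinears, so their masses are at least $\sim\Lambda_0^{12}/M^{11}$. If $\mu_f$ denotes these masses, the confinement scale $\Lambda_1$ of $SU(N)'$ obeys, up to $O(\ln L)$,

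$$
\ln\frac M{\Lambda_1}=\frac2{11N-2k}\sum_f\ln\frac M{\mu_f}\ \ge\ \frac{2\cdot24N\cdot3}{11N}\ln\frac M{\Lambda_0}\ >\ 13\ln\frac M{\Lambda_0}.
$$

Hence the heavy flavours decouple at weak coupling, and assumption A applies to the $k$ light ones. Their bilinear $\Phi=Q\tilde Q$ condenses to $v_1\Sigma_1$, where $\Sigma_1:B_\pm\to A$ is unitary with fixed determinant.

The group $H$ acts freely on these vacua. Two of them are gauge equivalent exactly when they have the same subspace $U=\Sigma_1^{-1}a$. The vacua modulo $H$ thus form the Grassmannian of $n$-planes in $B_\pm$.

Let $P$ be the $G$-invariant matrix on the flavours of $\tilde Q$ that equals $0$ on the components of type $x$, equals $1$ on $Fx$, and equals $2$ on all others. This is well defined, because $Fx$ occurs once and $x$ occurs only in $nT$. Add

$$
\mathcal L_1=-\frac{c'}{M^2}\,\mathrm{tr}\big(\Pi\,\Phi P\Phi^\dagger\big),\qquad c'>0. \tag{10}
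$$

The power counting is as before.

- The gauge interactions and the heavy masses preserve the $SU(k)$ of the light antiquarks, so they give no potential.
- No operator of dimension five contains $\tilde Q$. This is the reason for using $E_2$, which is not in the adjoint of $SO(4)$.
- Exchange of the pions of $\Sigma_0$ could reach order $1/M^2$ only through the dimension-six term $(\eta\tilde Q)(q\tilde q)$. By $G$-invariance, that term contains only antiquarks of charge $y^{\pm1}$, and these are all heavy.
- The subgroup $\mathbb Z_k\subset H$, with $k\ge6$, allows only those dimension-six contributions that have equal numbers of light $\tilde Q$ and $\tilde Q^\dagger$.
- Operators with two such pairs are negligible, as above. Operators with one pair give the structure (10), since $\Pi$ and $1$ span the $H$-invariant matrices on $A$.

The leading potential is therefore

$$
V_1=\lambda_1\,\mathrm{tr}\big(P|_U\big),\qquad 0<\lambda_1\sim\Lambda_1^6/M^2 .
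$$

This is least when $U$ is spanned by the eigenvectors with the $n$ lowest eigenvalues of $P$ on $B_\pm$. By (9), the character $x$ does not occur in $B_+$ and occurs exactly $n$ times in $B_-$. In both cases the $n$-th eigenvalue lies strictly below the next one. So the minimum is unique and non-degenerate, and the stability argument applies.

The minimizing subspace is $G$-invariant. Hence $g$ is compensated by $\Sigma_1B_\pm(g)\Sigma_1^{-1}\in H$, and under the unbroken $G$,

$$
A\longrightarrow B_\pm,\qquad
a\,x^{-1}\longrightarrow
\begin{cases}
F, & m>0,\\
n\ \text{singlets}, & m<0.
\end{cases} \tag{11}
$$

Finally, add colourless fermions $S$ in the chiral part, with respect to $G\times\prod_iH_i$, of the class

$$
R-\hat R\big(a_1x^{-1},a_2x^{-1},\dots\big)-N\sum_i(A_i-B_i). \tag{12}
$$

Extend $\mathcal L_Y$ by dressing these fields with the $\Phi_i$. By (9), $B_\pm\equiv B$, so the last term of (12) is trivial in both vacua. Equations (8) and (11) then give

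$$
S\equiv
\begin{cases}
R-\hat R(F_1,F_2,\dots)\equiv0, & m>0,\\
R, & m<0.
\end{cases} \tag{13}
$$

Again everything is massive for $m>0$, and exactly $R$ is massless for $m<0$.

This field content has no gauge or mixed anomaly. The fields of each colour group have the form $\mathbf N\otimes X+\bar{\mathbf N}\otimes\bar Y$, where $X$ and $Y$ have equal dimension and unit determinant. Their class is

$$
(\mathbf N-N)(X-Y)+N(X-Y).
$$

The first term vanishes to fourth order at the identity. The second is real for the first colour group, and for the others it cancels against the last term of (12). What remains is $R$, which is gauge neutral, and $-\hat R$, which vanishes to fourth order.

Both $\hat R$ and the first term are pulled back from products of groups $U(n)$ and $SU(n\ge3)$. Such products have no global anomalies once the local ones cancel. Their fifth spin bordism group vanishes, because their cohomology is even and torsion-free and $Sq^2$ is exact in degree four (compare García-Etxebarria and Montero, arXiv:1808.00009).

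It remains to count the relevant operators at $m=0$. There all gauge couplings are marginally irrelevant, and CP forbids continuous changes of the vacuum angles. With no scalar fields, the only candidates are fermion bilinears.

- The colourless fields have no invariant bilinear, since $W$, $\psi$ and $S$ were chosen chiral.
- The fields $\tilde q$ and $\tilde Q$ are neutral under the weak gauge groups, whereas $q$, $\Psi$, $Q$ and $\eta$ contain no singlet of these groups.
- The representations $(2,2)$ and $(d,d)$ are inequivalent.

Only $\Psi\tilde\Psi$ is left. It is unique because $(d,d)$ is irreducible, and CP makes its coefficient real.

The result has three limits. It is conditional on A and B. The Lagrangian is an effective one with a cutoff, and its auxiliary gauge bosons become massive through quark condensates, as in technicolour, although $G$ is never broken. Groups such as Spin(10) are not treated.

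Thus, for every anomaly-free $R$ of the groups considered, including a Standard Model generation, the Lagrangian

$$
\mathcal L=\mathcal L_{\rm kin}+\Big(-m\,\Psi\tilde\Psi+\frac c{M^2}\,\mathrm{tr}\,\phi^T\phi+\text{h.c.}\Big)-\frac{c'}{M^2}\sum_i\mathrm{tr}\big(\Pi_i\Phi_iP_i\Phi_i^\dagger\big)+\mathcal L_Y
$$

has the following properties. Here $\mathcal L_{\rm kin}$ contains the gauge and fermion kinetic terms, the sum is absent for $G=SU(2)$, $|m|$ is small, and the other couplings need only lie in an open set.

1. It contains no scalar field and is invariant under $G$ and CP. These symmetries allow no relevant coupling except $m$.
2. For $m<0$ its vacuum is unique and $G$-invariant, and its only massless particles are the fermions $R$.
3. For $m>0$ its vacuum is unique and $G$-invariant, all particles are massive, and no gauge symmetry survives to give topological order.
4. The two phases meet at the infrared-free point $m=0$. All masses vanish there as powers of $|m|$, up to logarithms, and the first confinement scale has the exponent $\kappa=2d^2/(11N-8)$.

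If $R$ is anomalous, 't Hooft anomaly matching forbids properties 2 and 3 to hold together in any theory. Under assumptions A and B, anomaly freedom is therefore necessary and sufficient for chiral fermions of these groups to become massive through a single continuous transition, with no Higgs field and no breaking of $G$.
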